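\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\cut}{\operatorname{Cut}}
\newcommand{\MAJ}{\operatorname{MAJ}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Verifying Degree Two Multiplier Identities by Following the Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beame and Liew showed that every degree two ring identity has regular
resolution proofs of size $n^{O(1)}$ on $n$-bit array, diagonal and Booth
multipliers, and of size $n^{O(\log n)}$ on Wallace tree multipliers. We prove
their theorem by one short argument that is the same for every identity and
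every design. With one more lemma, the argument lowers the two bounds to
$O(n^2)$ and $n^{O(\log\log n)}$.
\end{abstract}

\section{Introduction}

Multiplication is a long-standing weak point of SAT-based verification. A
natural test of an $n$-bit multiplier is to build both sides of a ring
identity, such as $xy=yx$ or $x(y+z)=xy+xz$, and ask a solver to show that the
outputs never differ. Clause-learning solvers fail at this for quite small
$n$. Their runs are resolution proofs, and Biere conjectured that these
formulas have no small ones. Beame and Liew~\cite{BL} refuted the conjecture.
They proved that every degree two ring identity has regular resolution proofs
of size $n^{O(1)}$ on array, diagonal and Booth multipliers, and of size
$n^{O(\log n)}$ on Wallace tree multipliers.

Their proof splits the formula into \emph{critical strips} of $O(\log n)$
columns and builds a branching program for each strip. Each program needs
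lists of variables to remember and a schedule for guessing, propagating and
forgetting them. These change with the identity and with the multiplier. Four
cases are worked out in this way, and the general theorem is then sketched.

We give a single argument for the whole theorem. It rests on two lemmas. The
first says that under \emph{any} assignment, the difference between the two
outputs is a sum $\sum 2^{i+j}\eps_{ij}$ of local errors, one for each position
$(i,j)$ in the tableau of partial products. This is our only use of the
identity. The second says that when the positions are swept in order of
$\min(i,j)$, few variables are shared between the positions behind and those
ahead. The branching program just remembers the shared variables. It never
evaluates a circuit, so there is no schedule to design. What remains for a
particular multiplier is to count the wires of a column that pass a given row.

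The argument also shows that critical strips can be avoided. If the sweep may
drift towards the low-order columns, then a window of constantly many columns
suffices for array, diagonal and Booth multipliers. This gives proofs of size
$O(n^2)$, linear in the size of the formula. For Wallace trees it gives size
$n^{O(\log\log n)}$.

\paragraph{Related work}
We take from~\cite{BL} the use of branching programs and three ideas: starting
at the lowest disagreeing output bit, neglecting the columns far below it, and
reading the inputs from both ends. That paper also remarks that its array
multiplier strips have logarithmic pathwidth. Singh, Liew, Vinyals and
Ganesh~\cite{SLVG} use this to recast the commutativity proof, and our cuts
are a form of the usual separators of a path decomposition. Summing the
weight-conservation equations of adders is standard in algebraic
verification~\cite{RBK}. Liew, Beame, Devriendt, Elffers and
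Nordstr\"om~\cite{LBDEN} use it to obtain cutting planes proofs of length
$O(n^2)$ for a large class of degree two identities. Our first lemma is a
calculation of that kind with the error terms kept. For resolution, the best
earlier bound we know for commutativity or distributivity is
$O(n^6\log n)$~\cite{BL,Liew}.

\paragraph{Roadmap:}
Section~\ref{sec:array} gives the argument and applies it to array
multipliers. Sections~\ref{sec:booth} and~\ref{sec:wallace} count wires in the
other designs, which completes the proof of the Beame--Liew theorem.
Section~\ref{sec:equiv} treats equivalence checking. The improved bounds are
in Section~\ref{sec:drift}, on which nothing earlier depends.

\section{Notation and Preliminaries}

A \emph{word} $u$ is a vector of bits $u_0,u_1,\ldots$, each a variable or a
constant. We also write $u$ for the number $\sum_i 2^iu_i$. The distance from a
real number $x$ to the nearest integer is $\|x\|$. Logarithms are to base two.

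\begin{definition}
An \emph{expression} is built from $n$-bit input words using $+$ and $\times$.
A constant, such as the $1$ in $x(x+1)$, counts as an input word. A
\emph{degree two ring identity} $L=R$ is a pair of expressions that are equal
as polynomials, and in which no product occurs inside a factor of another
product.

The SAT instance $\phi_{L=R}(n)$ has a word adder for each $+$ and a multiplier
for each $\times$. Each gate has $O(1)$ variables and is encoded by clauses on
those variables. The two sides output words $o^L,o^R$ of $m=O(n)$ bits. The
instance also has clauses for $e_i=o^L_i\oplus o^R_i$ and the clause
$e_0\vee\dots\vee e_{m-1}$.
\end{definition}

The identity is fixed, and constants in $O(\cdot)$ may depend on it. All words
are padded to $m$ bits, with zeros except for the signed words of
Section~\ref{sec:booth}. Congruences are modulo $2^m$, and bits of weight $2^m$
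or more are ignored. This covers circuits that keep all their carries as well
as circuits truncated to $m$ bits.

\begin{definition}
A \emph{resolution refutation} derives the empty clause from a CNF formula by
steps that infer $C\vee D$ from $C\vee x$ and $D\vee\bar x$. It is
\emph{regular} if no path of inferences resolves twice on the same variable. A
\emph{branching program} is a directed acyclic graph with one source, in which
each non-sink node queries a variable and has one outgoing edge for each
answer. It is \emph{read-once} if no path queries a variable twice.
\end{definition}

We use the following standard fact~\cite{Kra}.

\begin{proposition}\label{prop:bp}
Suppose that a read-once branching program with $s$ nodes leads every
assignment to a sink labeled by a clause of $\phi$ that the assignment
falsifies. Then $\phi$ has a regular resolution refutation with at most $s$
clauses.
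\end{proposition}

\begin{proof}
Working up from the sinks, give each node a clause that is falsified by the
answers along every path from the source to that node. The label of a sink
qualifies. At a node that queries $x$, reuse the clause of a child if it omits
$x$, and otherwise resolve the clauses of the two children on $x$. The source
receives the empty clause. The refutation is regular because the program is
read-once.
\end{proof}

\section{Array Multipliers}\label{sec:array}

\subsection{Array Multiplier Construction}

A \emph{one-bit adder} is a gate that reads up to three bits and writes a
sum-bit $d$ and a carry-bit $c$, where $d+2c$ is the sum of the bits read. With
only one input it is a wire and writes no carry.

\paragraph{Ripple-Carry Adder:}
This word adder computes $s=a+b$ with a one-bit adder in each column $i$, which
enforces
\begin{equation}\label{eq:column}
a_i+b_i+c_i=s_i+2c_{i+1},\qquad\text{where } c_0=0 .
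\end{equation}

\paragraph{Array Multiplier:}
For $r$-bit operands $u,v$, \emph{tableau gates} compute the bits
$t_{i,j}=u_i\wedge v_j$. For $0\le i\le r$ and $0\le j<r$, a one-bit adder
$A_{i,j}$ reads those of $t_{i,j}$, $d_{i+1,j-1}$, $c_{i-1,j}$ that exist, and
writes $d_{i,j}$ and $c_{i,j}$. The unread sum-bits form the output.

\medskip
We need only the following properties of these circuits.

\begin{definition}
A word adder has \emph{congestion} $w$ if for each $i<m$ it has a set of at
most $w$ variables, called \emph{slice} $i$, such that:
\begin{itemize}
\item[(A1)] Slice $i$ contains the variables of~\eqref{eq:column} and no other
bits of $a$ or $b$. The gates that lie within it force~\eqref{eq:column}.
\item[(A2)] The slices containing any one variable are consecutive.
\end{itemize}
A multiplier has \emph{congestion} $w$ if it consists of tableau gates and
one-bit adders, each with a \emph{position} $(i,j)$ where $i,j\ge0$, such that
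the following hold. Position $(i,j)$ is in \emph{row} $j$ and \emph{column}
$i+j$. The bits written by the gates are called \emph{product bits}.
\begin{itemize}
\item[(M1)] A tableau gate at $(i,j)$ reads only bits among $u_i,v_j,v_{j-1}$
and writes a bit of weight $2^{i+j}$. The correct values of the tableau bits
have weighted sum $\equiv uv$.
\item[(M2)] A one-bit adder in column $c$ reads product bits of weight $2^c$.
Its sum-bit has weight $2^c$ and its carry-bit has weight $2^{c+1}$. Each
product bit is either read exactly once or is an output. The outputs form one
word, or two words that are passed to a word adder.
\item[(M3)] For all $c$ and $j$, at most $w$ product bits of weight $2^c$
\emph{span} row $j$, that is, occur both in a gate of row $\le j$ and in a gate
of row $\ge j$.
\end{itemize}
\end{definition}

A ripple-carry adder has congestion $O(1)$: slice $i$ is the set of variables
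of its $i$-th gate. So does an array multiplier, with $t_{i,j}$ and $A_{i,j}$
placed at $(i,j)$. Here (M3) holds because each position has $O(1)$ gates and
no bit travels further than the next row.

\subsection{Overview}

Given an assignment, we must find a falsified clause while remembering few
bits. If the outputs first differ in bit $k-1$, then the weighted errors of all
the gates add up to $2^{k-1}$ modulo $2^k$. Columns $k$ and above contribute
nothing to this, and columns far below $k$ contribute too little. So there is a
faulty gate in the columns just below $k$, which form a critical strip. We
sweep them in order of $\min(i,j)$. This order treats the two operands alike,
so it does not matter which inputs feed which operand.

\subsection{Proofs of Degree Two Identities}

Fix an instance $\phi_{L=R}(n)$ whose word adders and multipliers all have
congestion $w\ge2$. Let $S_i$ consist of slice $i$ of every word adder and bit
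$i$ of every word. Then $|S_i|=O(w)$, and the sets $S_i$ containing any one
variable are consecutive. A product bit lies in $S_i$ only if it is an output
of weight $2^i$.

\begin{definition}
For $i,j\ge0$ with $i+j<m$, \emph{cell} $(i,j)$ consists of the variables of
all multiplier gates at $(i,j)$, together with the variables of $S_i\cup S_j$
that are not product bits. Cell $(i,0)$ also contains the rest of $S_i$. The
\emph{column} of cell $(i,j)$ is $i+j$ and its \emph{level} is $\min(i,j)$.
\end{definition}

\begin{lemma}\label{lem:error}
There are integer-valued functions $\eps_{ij}$ of the variables of cell
$(i,j)$ such that, under every assignment,
\[
o^L-o^R\equiv\sum_{i+j<m}2^{i+j}\eps_{ij}.
\]
Moreover $|\eps_{ij}|=O(w)$, and $\eps_{ij}=0$ unless a clause on the variables
of cell $(i,j)$ is falsified.
\end{lemma}

\begin{proof}
For a word adder, put $\alpha_i=s_i+2c_{i+1}-a_i-b_i-c_i$. The carries
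telescope, so
\begin{equation}\label{eq:add}
s-a-b\equiv\sum_i2^i\alpha_i .
\end{equation}

Now take a multiplier with operands $u,v$, whose outputs have weighted sum $o$.
The \emph{error} of a tableau gate is the bit it writes minus the correct
value. The error of a one-bit adder is $d+2c$ minus the sum of its inputs. Let
$\mu_{ij}$ be the total error of the gates at $(i,j)$. There are at most $w$ of
these, since each writes a bit of weight $2^{i+j}$ that spans row $j$. In the
sum $\sum2^{i+j}\mu_{ij}$ every product bit that is read cancels, so the sum is
$\equiv o-uv$.

The identity has degree two, so $u$ is meant to be a sum of input words. Let
$\hat u$ be that sum. Then $\hat u=\sum2^i\hat u_i$, where $\hat u_i$ is the
sum of the $i$-th bits of those inputs. By~\eqref{eq:add},
$u-\hat u\equiv\sum2^i\alpha^u_i$, where $\alpha^u_i$ is the sum of $\alpha_i$
over the word adders that compute $u$. These adders contain no product bits.
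With the same notation for $v$,
\begin{equation}\label{eq:mul}
o-\hat u\hat v=(o-uv)+(u-\hat u)v+\hat u(v-\hat v)
\equiv\sum_{i+j<m}2^{i+j}\bigl(\mu_{ij}+\alpha^u_iv_j+\hat u_i\alpha^v_j\bigr).
\end{equation}

Sum~\eqref{eq:mul} over the multipliers of $L$, and add~\eqref{eq:add} for each
word adder of $L$ that is not used to compute an operand, charging its
$\alpha_i$ to cell $(i,0)$. The left sides add up to $o^L$ minus the true value
of $L$. Do the same for $R$ and subtract. The true values cancel, and we let
$\eps_{ij}$ collect the terms of cell $(i,j)$. There are $O(1)$ such terms.
Each is $O(w)$ and vanishes when the gates within the cell are correct.
\end{proof}

\begin{definition}
Let $\Delta\ge1$. A cell is \emph{ahead of} $(q,k)$ if it has level $\ge q$ and
column $<k$. It is \emph{behind} $(q,k)$ if it has level $\le q$ and column
$\ge k-\Delta$. The set $\cut_\Delta(q,k)$ consists of the variables that lie
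both in a cell ahead and in a cell behind.
\end{definition}

A cell of level $q$ with column in $[k-\Delta,k)$ is both ahead and behind, so
the cut contains all of its variables.

\begin{lemma}\label{lem:cut}
$|\cut_\Delta(q,k)|=O(w\Delta)$.
\end{lemma}

\begin{proof}
A product bit of weight $2^c$ lies only in cells of columns $c-1$ and $c$. So
if it is in the cut, then $c\in[k-\Delta,k]$. There are $O(1)$ outputs of each
weight. Any other product bit in the cut occurs in a gate ahead, whose row is
in $[q,c-q]$, and in a gate behind, whose row is $\le q$ or $\ge c-q-1$. It
therefore spans row $q$, $c-q-1$ or $c-q$. By (M3) there are $O(w)$ such bits
for each $c$.

For a variable $z$ that is not a product bit, consider the interval
$I=\{i: z\in S_i\cup S_{i-1}\}$. Every cell containing $z$ has an index in $I$.
Both indices of a cell ahead lie in $[q,k-q]$, while each index of a cell
behind is $\le q$ or $\ge k-q-\Delta$. So if $z$ is in the cut, then $I$
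contains $q$ or meets $[k-q-\Delta,k-q]$. Each of these $\Delta+2$ indices lies
in the intervals of $O(w)$ variables.
\end{proof}

\begin{theorem}\label{thm:main}
If $L=R$ is a degree two ring identity and the circuits in $\phi_{L=R}(n)$ have
congestion $w$, then $\phi_{L=R}(n)$ has a regular resolution refutation of
size $(nw)^{O(w)}$.
\end{theorem}

\begin{proof}
For the assignment being examined, put
\[
D_q=\sum_{\min(i,j)\ge q}2^{i+j}\eps_{ij},\qquad \theta(q,k)=\|D_q/2^k\| .
\]
Then $D_0\equiv o^L-o^R$ by Lemma~\ref{lem:error}, and $D_m=0$. We build a
branching program with a parameter $\Delta\ge2$ chosen below. A \emph{state} is
a pair $(q,k)$ together with values for $\cut_\Delta(q,k)$. Paths that reach
the same state are merged.

\paragraph{Initialization:}
Query $e_0,e_1,\ldots$ until some $e_{k-1}$ is $1$. If none is, output
$e_0\vee\dots\vee e_{m-1}$. Next query $\cut_\Delta(0,k)$, which contains
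$o^L_i$ and $o^R_i$ for $k-\Delta\le i<k$. If a clause defining one of these
$e_i$ is falsified, output it. Otherwise enter the state at $(0,k)$. Modulo
$2^k$, the number $o^L-o^R$ is then within $2^{k-\Delta}$ of $2^{k-1}$, so
$\theta(0,k)\ge1/4$.

\paragraph{Inductive Step:}
At $(q,k)$, if the remembered values falsify a clause, output it. Otherwise
move to $(q+1,k)$: query the variables that enter the cut and forget those that
leave it.

The difference $D_q-D_{q+1}$ is a sum over the cells of level $q$, at most two
per column. Columns $\ge k$ contribute a multiple of $2^k$. Columns in
$[k-\Delta,k)$ contribute zero, because those cells lie in the cut and no
clause was found. The lower columns contribute $O(w2^{k-\Delta})$. So for some
constant $K\ge1$,
\begin{equation}\label{eq:step}
\theta(q+1,k)\ge\theta(q,k)-Kw2^{-\Delta}.
\end{equation}
Take $\Delta=\lceil\log(8Kwm)\rceil$. An assignment that reached $q=m$ would
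have $\theta(m,k)\ge1/8$, although $D_m=0$. So every assignment is led to a
clause that it falsifies.

\paragraph{Regularity and Size Bound:}
Along any path, the set of cells ahead only shrinks and the set of cells behind
only grows. Hence a variable that leaves the cut never returns. The $e_i$ lie
in no cell, so the program is read-once. By Lemma~\ref{lem:cut} it has
$m^22^{O(w\Delta)}$ states, and each move is a decision tree of size
$2^{O(w\Delta)}$. Proposition~\ref{prop:bp} gives a regular refutation of size
$n^22^{O(w\Delta)}=(nw)^{O(w)}$.
\end{proof}

\begin{corollary}
With array multipliers and ripple-carry adders, every degree two ring identity
has regular resolution proofs of size $n^{O(1)}$.
\end{corollary}

\section{Diagonal and Booth Multipliers}\label{sec:booth}

In a \emph{diagonal multiplier}, $A_{i,j}$ reads the carry $c_{i,j-1}$ in place
of $c_{i-1,j}$. One further row, with rippling carries, adds the sum-bits and
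carry-bits left by row $r-1$.

A \emph{Booth multiplier} works in two's complement, so words are padded by
repeating the sign bit. For an $r$-bit operand $v$, with $v_{-1}=0$, we have
$v\equiv\sum_{j<r}2^j(v_{j-1}-v_j)$. For $j<r$ and $i+j<m$, the tableau bit
$t_{i,j}$ is $0$, $u_i$ or $1-u_i$ according as $v_{j-1}-v_j$ is $0$, $1$ or
$-1$. An extra tableau bit $\bar v_{j-1}\wedge v_j$ at $(0,j)$ completes the
negation, so that row $j$ has weighted sum $\equiv2^j(v_{j-1}-v_j)u$. The rows
are added as in the array multiplier, out to column $m-1$, with the extra bit
as the carry into its row.

\begin{theorem}
With diagonal or Booth multipliers and ripple-carry adders, every degree two
ring identity has regular resolution proofs of size $n^{O(1)}$.
\end{theorem}

\begin{proof}
Both designs satisfy (M1) and (M2), have $O(1)$ gates per position, and send no
bit further than the next row. So both have congestion $O(1)$.

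It remains to check the signed ripple-carry adder. On $r$-bit operands it has
gates in columns $0,\ldots,r$, with $a_r=a_{r-1}$ and $b_r=b_{r-1}$, and its
sign bit is $s_r$. Since $\MAJ(a,b,\MAJ(a,b,c))=\MAJ(a,b,c)$, the top two gates
force $a_r+b_r+c_r=s_r+2c_r$. For every $i\ge r$, take $c_i$ to be $c_r$ and
slice $i$ to be the variables of these two gates. Then (A1) and (A2) hold with
$w=O(1)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Wallace Tree Multipliers}\label{sec:wallace}

\subsection{Wallace Tree Multiplier Construction}

\paragraph{Carry-Lookahead Adder:}
This word adder is a tree of blocks of depth $O(\log n)$, with at most four
children per block. A block covers an interval $[i,i')$ of columns, which its
children partition. It has a carry-in $c_{\rm in}=c_i$, a carry-out
$c_{\rm out}=c_{i'}$, and two bits $G,P$ that are meant to satisfy
\begin{equation}\label{eq:cla}
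c_{\rm out}=G\oplus Pc_{\rm in}.
\end{equation}
The leaf for column $i$ computes $G=a_ib_i$, $P=a_i\oplus b_i$ and
$s_i=a_i\oplus b_i\oplus c_i$. An internal block reads its own carry-in and the
pairs $G,P$ of its children. By composing their maps $c\mapsto G\oplus Pc$, it
computes the carry-out of every child but the last. Its own pair $G,P$
describes the composition of all these maps. The root computes its carry-out
by~\eqref{eq:cla}, and this is the top bit of the sum.

\paragraph{Wallace Tree Multiplier:}
The bits are arranged in layers. In each layer, every column is a list with
places $0,1,\ldots$. For $r$-bit operands, column $c$ of layer $0$ lists the
tableau bits $u_{c-j}\wedge v_j$ by increasing $j$, starting from
$j=\beta_c=\max(0,c-r+1)$. In each column of a layer, one-bit adder number $a$
reads those of the places $3a,3a+1,3a+2$ that are filled. Column $c$ of the
next layer lists, for $a=0,1,\ldots$, the sum-bit of adder $a$ in column $c$
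and then the carry-bit of adder $a$ in column $c-1$, omitting bits that do not
exist. A layer of height $H$ is followed by one of height at most
$\lceil2H/3\rceil$. After $O(\log n)$ layers two words remain, and a
carry-lookahead adder sums them.

\subsection{Proofs of Degree Two Identities}

\begin{lemma}\label{lem:cla}
A carry-lookahead adder has congestion $O(\log n)$.
\end{lemma}

\begin{proof}
Let slice $i$ be the variables of the blocks on the path from the root to leaf
$i$. (The slice after the last leaf holds just the top bit.) Their gates
force~\eqref{eq:cla} all the way down the path. It holds by construction at the
root and at any child other than a last child, and a last child inherits it
from its parent. At the leaf it says $c_{i+1}=\MAJ(a_i,b_i,c_i)$, which gives
(A1). Each variable occurs in one block and otherwise only in descendants of
that block, which gives (A2).
\end{proof}

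\begin{lemma}\label{lem:wallace}
The layers of a Wallace tree form a multiplier of congestion $O(\log n)$.
\end{lemma}

\begin{proof}
We first show that adder $a$ writes only to places $2a$ and $2a+1$, a version
of the property called row-friendliness in~\cite{BL}. Suppose that adjacent
column heights $h_c$ in a layer differ by at most $2$, as they do in layer $0$.
Column $c$ of the next layer receives $\lfloor(h_c+2)/3\rfloor$ sum-bits and
$\lfloor(h_{c-1}+1)/3\rfloor$ carry-bits. These two numbers differ by at most
$1$, which gives the claim for this layer. Each of them changes by at most $1$
from one column to the next, so the supposition passes to the next layer.

Put the gate for $u_i\wedge v_j$ at $(i,j)$. Put each adder in its own column,
in the row where its first input was written. Then (M1) and (M2) hold. Let
$\rho=3/2$. We claim that the bit at place $p$ of column $c$ in layer $\ell$ is
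written in a row within $5\rho^\ell$ of $\beta_c+p\rho^\ell$. This is clear for
$\ell=0$. A bit of layer $\ell+1$ is written by some adder $a$ of a column
$c'\in\{c-1,c\}$, with $|p-2a|\le1$. By induction the row of that adder is
within $5\rho^\ell$ of $\beta_{c'}+3a\rho^\ell=\beta_{c'}+2a\rho^{\ell+1}$. Its
distance from $\beta_c+p\rho^{\ell+1}$ is therefore at most
$5\rho^\ell+\rho^{\ell+1}+1\le5\rho^{\ell+1}$.

So the bit at place $p$ is both written and read within $7\rho^\ell$ of row
$\beta_c+p\rho^\ell$. In each column, at most $15$ bits per layer can span a
given row, which gives (M3).
\end{proof}

Theorem~\ref{thm:main} with $w=O(\log n)$ now yields the last part of the
Beame--Liew theorem.

\begin{theorem}
With Wallace tree multipliers, and carry-lookahead or ripple-carry adders,
every degree two ring identity has regular resolution proofs of size
$n^{O(\log n)}$.
\end{theorem}

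\section{Equivalence of Different Multipliers}\label{sec:equiv}

Theorem~\ref{thm:main} does not require the multipliers of an instance to share
a design. Applied to $xy=xy$, it proves the equivalence of any two of the four
designs, where a Booth multiplier receives unsigned inputs with a leading zero.
The size is $n^{O(\log n)}$ if a Wallace tree is involved and $n^{O(1)}$
otherwise.

\section{Removing the Critical Strips}\label{sec:drift}

We took $\Delta$ to be logarithmic only because the losses in~\eqref{eq:step}
accumulate. But lowering $k$ by one doubles $D_q/2^k$, and this can make up for
them. The program only has to know when to do it. The next lemma shows that the
cut tells it.

Consider the circuits of Sections~\ref{sec:array}--\ref{sec:wallace}.
By~\eqref{eq:mul}, $\eps_{ij}$ depends only on the product bits of the gates at
$(i,j)$, and on word bits and word adder carries whose index is within $1$ of
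$i$ or $j$. So each variable affects $O(1)$ of the $\eps_{ij}$ in any column.
The only exceptions are the $O(1)$ repeated sign bits and top carries of
Section~\ref{sec:booth}. We add these to every cell, which enlarges each cut by
$O(1)$.

\begin{lemma}\label{lem:local}
Let $1\le k\le m$. If two assignments agree on $\cut_\Delta(q,k)$, then their
values of $\theta(q,k)$ differ by $O(w^2\Delta2^{-\Delta})$.
\end{lemma}

\begin{proof}
Flip the variables $z$ on which they differ, one at a time. If $z$ lies in no
cell ahead, then $D_q$ changes by a multiple of $2^k$. Otherwise $z$ lies in no
cell behind, so it is not one of the exceptions. In this case we use
Lemma~\ref{lem:error} in the form
\[
D_q\equiv\sum_i2^i(o^L_i-o^R_i)-\sum_{\min(i,j)<q}2^{i+j}\eps_{ij},
\]
where every term belongs to a cell of level $\le q$. If $z$ lies in no such
cell, it has no effect. If it does, let $d\ge\Delta$ be largest with
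$z\notin\cut_d(q,k)$. Then $z$ affects only terms in columns below $k-d$, and
$O(1)$ terms in each. So flipping it changes $\theta(q,k)$ by $O(w2^{-d})$. By
Lemma~\ref{lem:cut}, at most $|\cut_{d+1}(q,k)|=O(wd)$ variables have a given
value of $d$. Summing over $d\ge\Delta$ gives the bound.
\end{proof}

\begin{theorem}\label{thm:linear}
Every degree two ring identity has regular resolution proofs of size $O(n^2)$
on array, diagonal and Booth multipliers, and of size $n^{O(\log\log n)}$ on
Wallace tree multipliers.
\end{theorem}

\begin{proof}
Choose $\Delta=O(\log w)$ so that the loss in~\eqref{eq:step} and the bound in
Lemma~\ref{lem:local} are both at most $1/12$. Use the program of
Theorem~\ref{thm:main} with one change. When no clause is found at $(q,k)$,
move to $(q+1,k)$ if \emph{some} assignment extending the remembered values has
$\theta(q,k)\ge1/3$, and otherwise move to $(q,k-1)$.

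We claim that the assignment being examined has $\theta\ge1/6$ at every state
it visits. Initially $\theta\ge1/4$. After a move of the first kind,
$\theta\ge1/3-1/12-1/12=1/6$. Before a move of the second kind we have
$1/6\le\theta<1/3$, so doubling gives $\theta\ge1/3$. Since
$\theta(m,k)=\theta(q,0)=0$, a falsified clause is found before $q$ reaches $m$
or $k$ reaches $0$.

Both kinds of move shrink the set of cells ahead and enlarge the set behind, so
the program is still read-once. Its size is $n^22^{O(w\Delta)}=n^2w^{O(w)}$,
where $w=O(1)$ for the first three designs and $w=O(\log n)$ for Wallace trees.
\end{proof}

\section{Discussion}

The restriction to degree two enters in~\eqref{eq:mul}, where it ensures that
each error term has only two indices. It cannot be dropped, since
Liew~\cite{Liew} has shown that associativity requires resolution proofs of
size $2^{\Omega((n/\log n)^{1/4})}$.

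The constants in Theorem~\ref{thm:linear} are large and grow with the identity,
and we make no claim that a solver would find these proofs. Our proofs are
regular but need not follow a single variable order, which Beame and Liew
achieve in the special case of array multiplier commutativity. We do not know
whether the bound for Wallace trees can be made polynomial.

\end{document}
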